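\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\bf\LARGE Finite-order meromorphic solutions and the \\
\vskip 1 mm
classification of delay Painlev\'e equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\begin{abstract}
Every rational delay differential equation $w(z+1)+c(z)w(z-1)=R(z,w,w',\dots,w^{(k)})$ is shown to have many meromorphic solutions whose growth is bounded by the degree growth of the equation, up to a polynomial factor, and a converse is proved. When $R$ is a polynomial in the derivatives, of any order, all equations with many finite-order solutions are found. Apart from linear equations and pure difference equations, they form exactly four families of delay Painlev\'e equations.
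\end{abstract}

\section{Introduction}

Ablowitz, Halburd and Herbst \cite{ahh} proposed that a difference equation should be regarded as being of Painlev\'e type if it has sufficiently many meromorphic solutions of finite order. For a natural class of second-order equations, this condition leads to a short list containing the difference Painlev\'e equations \cite{hk07}.

Analogues of the Painlev\'e equations also occur among delay differential equations. The best known is
\begin{equation}\label{qcs}
w(z)\left[w(z+1)-w(z-1)\right]+aw'(z)=bw(z),
\end{equation}
which Quispel, Capel and Sahadevan \cite{qcs} derived from the Volterra lattice. Such equations have been studied by means of singularity confinement \cite{grm,stokes} and reductions of the Toda lattice \cite{joshi}. Viallet \cite{viallet14,viallet15} defined their algebraic entropy and found that the degrees of the iterates of \eqref{qcs} grow quadratically.

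Halburd and Korhonen \cite{hk17} brought Nevanlinna theory to the subject. For two classes of equations containing $w'/w$ or $w'/w^2$, they found necessary conditions for the existence of a non-rational meromorphic solution of hyper-order less than one. Later work treats entire solutions \cite{zh}, higher derivatives \cite{cck} and more general coefficients \cite{kl}. In each case the derivatives enter in a prescribed way and the conditions are necessary ones. As far as we know, the finite-order solutions in the literature are all special, for example rational, exponential or elliptic. Two questions remain. Do the delay Painlev\'e equations really have many solutions of finite order? Which equations does the test select if the dependence on the derivatives is not prescribed?

We consider these questions for
\begin{equation}\label{main}
w(z+1)+c(z)w(z-1)=R\big(z,w(z),w'(z),\dots,w^{(k)}(z)\big),
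\end{equation}
where $k\ge1$ and $c\not\equiv0$ and $R$ are rational functions. It is understood that the denominator of $R$ does not vanish identically on a solution.

Let $u$ and $v$ be differential indeterminates, and define $W_n$, $n\in\Z$, by $W_0=u$, $W_1=v$ and
\begin{equation}\label{rec}
W_{n+1}+c(z+n)W_{n-1}=R\big(z+n,W_n,\dots,W_n^{(k)}\big).
\end{equation}
Let $d_n$ be the larger of the degrees, in $u,v$ and their derivatives, of the numerator and denominator of $W_n$ in lowest terms. Put $d(r)=\max_{|n|\le r}d_n$. Since $d_{n\pm1}\le C(d_n+d_{n\mp1})$, we have $d(r+1)\le Cd(r)$. As in \cite{viallet14}, the equation has \emph{zero algebraic entropy} if $\log d(r)=o(r)$.

We use the standard notation of Nevanlinna theory \cite{hayman}, and measure growth by
$$
A(r,w)=\frac1\pi\iint_{|z|\le r}(w^\#)^2\,dx\,dy,\qquad w^\#=\frac{|w'|}{1+|w|^2}.
$$
Recall that $T(r,w)\le A(r,w)\log r+O(1)$. Let $\mathcal R_N$ be the set of quotients $f_1/f_2$ of polynomials of degree at most $N$, with $f_2$ monic and all coefficients of modulus at most $e^N$. Let $\Psi\ge1$ be non-decreasing. We say that \eqref{main} has \emph{many solutions of growth $\Psi$} if there is a constant $C$ with the following property. For every $N\ge2$ and every $f\in\mathcal R_N$ there is a non-rational solution $w$, meromorphic in $\C$, such that
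\begin{equation}\label{many}
|w(z)-f(z)|\le e^{-N}\quad(|z|\le 3/4),\qquad A(r,w)\le(r+N)^C\,\Psi(r)\quad(r\ge1).
\end{equation}
Thus arbitrary initial data $w(z)$, $w(z+1)$ near $z=-1/2$ can be approximated at polynomial cost. If $\Psi=1$, we say that there are \emph{many solutions of finite order}.

Our main result is the following.

\begin{theorem}\label{class}
Suppose that $R$ is rational in $z$ and $w$, is a polynomial in $w',\dots,w^{(k)}$, and depends on at least one of these derivatives. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{main} has many solutions of finite order.
\item[(ii)] It has many solutions of growth $\Psi$, for some $\Psi$ with $\log\Psi(r)=o(r)$.
\item[(iii)] It has zero algebraic entropy.
\item[(iv)] It is linear, or a substitution $w\mapsto f(z)w+g(z)$ with rational $f\not\equiv0$ and $g$ takes it to one of
\begin{align}
\ell(z+1)w(z+1)+\ell'w(z)-\ell(z-2)w(z-1)&=\frac{w'}{w}+\nu,\label{V}\\
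w(z+1)-w(z-1)&=\frac{2(\ell w'-\ell'w)}{w^2-\ell^2},\label{M}\\
w(z+1)-w(z-1)&=\frac{\ell w'+(\nu\ell-\ell')w}{w^2},\label{M0}\\
w(z+1)-2w(z)+w(z-1)&=\Big(\frac{w'}{w}\Big)'+\nu\frac{w'}{w}+2\nu^2,\label{T}
\end{align}
where $\nu$ is a constant and $\ell(z)\not\equiv0$ is a polynomial of degree at most one.
\end{enumerate}
For \eqref{V} we have $d_n=1+n(n-1)/2$, and for the other three equations $d_n=1+n(n-1)$.
\end{theorem}

In particular, no non-linear equation of this class that contains a derivative of order three or more passes the test. For constant $\ell$, equation \eqref{V} is \eqref{qcs}, and \eqref{M0} is the equation found in \cite[Theorem~1.3]{hk17}. All four families are reductions of the Volterra, modified Volterra and Toda lattices or of their master symmetries (see \cite{yamilov}). What we prove is that the list is complete, and that each of its members has many finite-order solutions for all values of the parameters.

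The analytic part of Theorem~\ref{class} holds without any restriction on the rational function $R$.

\begin{theorem}\label{direct}
Every equation \eqref{main} has many solutions of growth $d(r)$.
\end{theorem}

Hence every equation \eqref{main} has non-rational meromorphic solutions of hyper-order at most one. This shows that the threshold in \cite[Theorem~1.1]{hk17} is attained by every equation which that theorem excludes. Finally, we prove a converse.

\begin{theorem}\label{inverse}
If \eqref{main} has many solutions of growth $\Psi$, then there is a constant $C$ such that $d_n\le|n|^C\Psi(|n|+1)$ for $|n|\ge2$.
\end{theorem}

Thus, for arbitrary rational $R$, there are many solutions of finite order if and only if the degrees grow at most polynomially. Unlike \cite{hk17}, we assume a family of slow solutions rather than a single one. Some assumption of this kind is needed: $w=e^{\pi iz}$ solves $w(z+1)-w(z-1)+a(z)w'/w=\pi ia(z)$ for every rational $a(z)$. We do not find the least possible order of the solutions, and we do not classify the equations with derivatives in the denominator of $R$.

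The idea of calculating degrees from singularity patterns is due to Halburd \cite{halburd}. Stokes \cite{stokes} measured singularities of delay equations by their codimension in jet spaces. Lemma~\ref{codim} below is a conservation law for such a codimension, and it allows us to control patterns that we cannot compute. The infinite product in Lemma~\ref{phi} is modelled on one used by Newman \cite{newman}.

\section{Degree growth and singularity patterns}

Let $K$ be an algebraic closure of $\C(z)$. Fix an extension of the shift $z\mapsto z+1$ to an automorphism of $K$; it commutes with $d/dz$. In this section and the next, a subscript $n$ on an element of $K$, or on $R$, denotes its $n$th shift. We write $F[Y]$ for $F(z,Y,Y',\dots)$.

We use Laurent series in $t$ over extension fields of $K$, with derivation $d/dt$. A function $a\in K$ that occurs in the equation is replaced by its Taylor series $a+a't+\cdots$, which has order zero if $a\ne0$. A series is \emph{regular} if its order is non-negative, and is a \emph{pole} otherwise. One or more series are \emph{free} if all their coefficients, from the leading ones onwards, are algebraically independent over $K$.

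\begin{lemma}\label{gauss}
(a) Let $F$ be a differential polynomial over $K$. Let $Y=\pi+r$, where $r$ is a power series whose coefficients are algebraically independent over the field generated by $K$ and the coefficients of $\pi$. Then $\ord F[Y]=\min\ord G[\pi]$, where $G$ runs over $F$ and its partial derivatives of all orders with respect to $w,w',\dots$. If $\pi$ has a pole of order $p$ and the part of $F$ of highest degree involves $w^{(j)}$, then $\ord F[Y]\le-p-j$.

(b) Let $F$ be a polynomial over $K$ in $w^{\pm1},w',w'',\dots$, and let $Y$ be free of order $e\ne0$. If $F$ has a non-zero homogeneous component of degree $i$, then $\ord F[Y]\le ie$. The inequality is strict if this component involves a derivative.
\end{lemma}

\begin{proof}
(a) Expand $F[\pi+r]$ by Taylor's formula. The values $r^{(j)}(0)$ are independent, so leading terms cannot cancel. For the last statement, choose $G$ of degree one involving $w^{(j)}$.

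(b) Write $Y=t^eg$. The component of degree $i$ is $w^iH_i[w'/w]$ for a differential polynomial $H_i$, and $Y'/Y=e/t+g'/g$. The coefficients of $g'/g$ and $g(0)$ are independent. By (a), $H_i[Y'/Y]$ has a pole unless $H_i\in K$. The leading terms of different components contain different powers of $g(0)$, so they cannot cancel.
\end{proof}

Let $\p$ be an irreducible element of $K[u,u',\dots,v,v',\dots]$. Map each element $F$ of this ring to $\sum_j(F^{(j)}\bmod\p)\,t^j/j!$. This is a homomorphism of differential rings. As $\p$ does not divide $\p'$, the order of the image of $F$ is the multiplicity of $\p$ in $F$. So the map extends to fractions, and the $W_n$ become Laurent series satisfying \eqref{rec}. We call them the \emph{expansions at $\p$}.

\begin{lemma}\label{codim}
For the expansions at $\p$, for every $n$ and all $\pi,\tilde\pi\in K((t))$,
$$
\ord(W_n-\pi)+\ord(W_{n+1}-\tilde\pi)\le1.
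$$
If equality holds, then $W_n-\pi$ and $W_{n+1}-\tilde\pi$ are jointly free.
\end{lemma}

\begin{proof}
Let $\tau_n(M,M')$ be the transcendence degree over $K$ of the coefficients of $W_n$ below $t^M$ together with those of $W_{n+1}$ below $t^{M'}$. The quantity $M+M'-\tau_n(M,M')$ is non-decreasing in $M$ and in $M'$. Let $\delta_n$ be its supremum. The relations among the coefficients of $W_0$ and $W_1$ are generated by $\p$, so $\delta_0=1$.

Fix $M$. For large $M'$, the coefficients of $R_n[W_n]$ below $t^M$ lie in the field generated by those of $W_n$ below $t^{M'}$. By \eqref{rec}, the coefficients below $t^M$ of $W_{n-1}$ and of $W_{n+1}$ generate the same extension of this field. Hence $\tau_{n-1}(M,M')=\tau_n(M',M)$, and so $\delta_n=1$ for all $n$.

If the two orders in the statement are $a$ and $b$, then for large $M,M'$ we obtain
$M+M'-1\le\tau_n(M,M')\le(M-a)+(M'-b)$. Both assertions follow.
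\end{proof}

Now let $R$ be as in Theorem~\ref{class}, and write it in lowest terms as
$$
R=P\Big/\prod_\alpha(w-\alpha)^{s_\alpha},
$$
where $P$ is a differential polynomial and $\alpha\in K$ runs over $q$ distinct \emph{singular values}. The term $W_n$ is \emph{critical of order $e$ at $\alpha$} if $\ord(W_n-\alpha_n)=e\ge1$.

Suppose that $W_{j-1}$ is regular and $W_j$ is critical at $\alpha$. We then say that a pattern \emph{starts} at time $j$. By Lemma~\ref{codim}, $W_j-\alpha_j$ has order one and is jointly free with $W_{j-1}$. So, up to an isomorphism extending the $j$th shift of $K$, the sequence $X_m=W_{j+m}$ depends only on $\alpha$. We normalize it to $j=0$, so that
$$
X_{m+1}+c_mX_{m-1}=R_m[X_m].
$$
The series $X_1$ has a pole of order exactly $s_\alpha$. Because of the term $c_0X_{-1}$, the coefficients of its regular part are algebraically independent over those of $X_0$.

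Let $l\ge2$ be the least positive integer for which $X_l$ and $X_{l+1}$ are both regular, or $l=\infty$ if there is none. The terms $X_m$, $0\le m\le l$, form the \emph{pattern from $\alpha$}. If $l<\infty$, then $X_{l-1}$ is a pole, so $X_l$ is critical at some $\alpha^*$. By symmetry $X_l$ is critical of order one, and $X_{l-1}$ has a pole of order $s_{\alpha^*}$. For each singular value $\beta$ put
$$
V_{\alpha\beta}(x)=\sum_{m=0}^l\ord(X_m-\beta_m)\,x^m,\qquad
\Pi_\alpha(x)=\sum_{m=0}^l\max(0,-\ord X_m)\,x^m.
$$

\begin{lemma}\label{count}
If $\deg P>1+\sum s_\alpha$, then $d_n\ge2^{n-1}$ for $n\ge1$. Otherwise there are power series $Z_\alpha(x)=x+\cdots$ with non-negative coefficients such that, for every singular value $\beta$,
\begin{equation}\label{gf}
\sum_\alpha Z_\alpha V_{\alpha\beta}=\frac{x}{1-x},\qquad
\sum_\alpha Z_\alpha\Pi_\alpha=\sum_{n\ge1}(d_n-1)x^n.
\end{equation}
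If the entropy is zero, all of these series converge for $|x|<1$.
\end{lemma}

\begin{proof}
The \emph{excess} of a fraction is the degree of its numerator minus that of its denominator. Its \emph{leading form} is the quotient of their parts of highest degree.

Suppose that $R$ has excess $e\ge2$. By induction, the leading form of $W_{n+1}$ is obtained by substituting that of $W_n$ into that of $R_n$, and it is differentially transcendental over $K$. So $W_n$ has excess $e^{n-1}$.

If $e\le1$, the parts of excess one of the $W_n$ satisfy \eqref{rec} with $R$ replaced by its part of excess one, which may be zero. This recurrence is reversible, so consecutive terms remain differentially independent. Hence every $W_n$ has excess one, and
$$
\sum_\p\deg\p\cdot\ord_\p(W_n-\beta_n)=1,\qquad
\sum_\p\deg\p\cdot\max(0,-\ord_\p W_n)=d_n-1.
$$
At every $\p$, both $W_0$ and $W_1$ are regular. A pole can follow two regular terms only if the second of them is critical. So if $n\ge1$ and $W_n$ is critical or a pole, it belongs to exactly one pattern, and this starts at a time $j$ with $1\le j\le n$. Define the coefficient of $x^j$ in $Z_\alpha$ to be the sum of $\deg\p$ over those $\p$ for which a pattern from $\alpha$ starts at time $j$. This gives \eqref{gf}.

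That coefficient is at most $d_j$, and for $j=1$ only $\p=v-\alpha_1$ contributes. Using this $\p$, we see that the pole order of $X_m$ is at most $d_{m+1}$. Lemma~\ref{codim} then bounds the orders of the critical terms, and convergence follows.
\end{proof}

\section{The proof of Theorem \ref{class}}

Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{inverse}. By Theorem~\ref{direct}, polynomial growth of $d(r)$ implies (i). Linear equations have $d_n\le1$, and the substitutions in (iv) do not change $d_n$. So it remains to show that (iii) implies (iv), and to prove the formulas for $d_n$.

Suppose that the equation is non-linear and has zero entropy. By Lemma~\ref{count}, $\deg P\le1+\sum s_\alpha$, and so $q\ge1$. In a pattern put $o_m=\sum_\beta\ord(X_m-\beta_m)$. This equals $e$ at a critical term of order $e$, equals $-qp$ at a pole of order $p$, and is zero otherwise. For $0\le m<l$, call $(m,m+1)$ an \emph{edge}, of \emph{weight} $\gamma_m=o_m+o_{m+1}$. The series $V_\alpha=\sum_\beta V_{\alpha\beta}$ satisfies
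\begin{equation}\label{edges}
(1+x)V_\alpha(x)=1+\sum_{0\le m<l}\gamma_mx^{m+1}+x^{l+1},
\end{equation}
where the last term is omitted if $l=\infty$. The first edge has weight $1-qs_\alpha$. The last edge, if there is one, has weight $1-qs_{\alpha^*}$.

Every edge contains a pole, say of order $p$. If its other term is critical of order $e$, then $e\le p+1$ by Lemma~\ref{codim}. We call the edge \emph{full} if $e=p+1$. Its two terms are then jointly free, after the singular value is subtracted from the critical one. The first and last edges are not full.

By \eqref{gf}, $\sum Z_\alpha V_\alpha>0$ for $0<x<1$. Hence there is an $\alpha$ with
\begin{equation}\label{adm}
\limsup_{x\to1^-}V_\alpha(x)\ge0.
\end{equation}
If $q\ge3$, then every weight is at most $-1$ and $\gamma_0\le-2$, which contradicts \eqref{adm}. So $q\le2$.

\medskip\noindent\textbf{Two singular values.}
Let the singular values be $\alpha$ and $\beta$. All weights are at most zero, and weight zero occurs only for a full edge with $p=1$. There are four types of such edges, according to the singular value and the side on which the pole lies.

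Each type occurs at most once in a pattern. Indeed, a free pair determines the whole sequence up to isomorphism. If one type occurred at $m$ and at $m+j$, $j\ge1$, then $X_{j-1}$ and $X_j$ would both be regular, like $X_{-1}$ and $X_0$. This is impossible because $(j-1,j)$ is an edge.

It follows from \eqref{edges} that $V_\alpha(x)$ has a limit in $[-\infty,0]$ as $x\to1^-$. The limit is zero exactly when $l<\infty$, $s_\alpha=s_{\alpha^*}=1$, and all edges except the first and last have weight zero. We call such a pattern \emph{balanced}. It satisfies $(1+x)V_\alpha=(1-x)(1-x^l)$. If the pattern from $\beta$ is not balanced, then
\begin{equation}\label{deficient}
V_{\beta\beta}(x)\le-CV_\beta(x)\qquad\text{for $x$ near $1$.}
\end{equation}
This is clear if the pattern is finite. If it is infinite, then $V_\beta\to-\infty$, and all but finitely many critical terms $X_m$ satisfy $\gamma_m\le-o_m/3$, which gives \eqref{deficient}.

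By \eqref{adm} we may assume that the pattern from $\alpha$ is balanced. Its poles are simple and have critical neighbours on both sides. Suppose that one of them, $X_m$, is free, as must happen if $l>2$. Then $R_m[X_m]=b_m+O(t)$ for some $b\in K$. Write
$$
R-b=\tilde P\big/\big((w-\alpha)(w-\beta)^{s_\beta}\big),
$$
and decompose $\tilde P$ into components homogeneous in $w-\beta$ and its derivatives. One of them, of degree $i\ge1$, involves a derivative. Lemma~\ref{gauss}(b) gives $-s_\beta\le-i-1$, so $s_\beta\ge2$. At a free double zero of $w-\beta$, the same lemma gives $\ord(R-b)\le2i-1-2s_\beta\le-3$. Therefore no term of the pattern is critical at $\beta$.

So either $l=2$ and $X_1$ is not free, or else $s_\beta\ge2$ and $\beta$ does not occur in the pattern. In both cases $V_{\alpha\beta}\le-x(1-x)$ on $(0,1)$. If the pattern from $\beta$ were not balanced, then \eqref{gf} and \eqref{deficient} would give
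$$
0<Z_\alpha V_{\alpha\beta}+Z_\beta V_{\beta\beta}\le Z_\alpha V_{\alpha\beta}-CZ_\beta V_\beta\le Z_\alpha\big(-x(1-x)+CV_\alpha\big)
$$
for $x$ near $1$. This is false, since $V_\alpha=O((1-x)^2)$.

Thus both patterns are balanced and $s_\alpha=s_\beta=1$. In each of them $l=2$ and $X_1$ is not free, so the residue of $X_1$ lies in $K$. This means that $P|_{w=\alpha}$ is a multiple of $w'-\alpha'$ by an element of $K$, and similarly for $\beta$. Hence
$$
R=A\,\frac{w'-\alpha'}{w-\alpha}+B\,\frac{w'-\beta'}{w-\beta}+\Lambda w+b,\qquad AB\ne0,
$$
where $\Lambda$ is a linear differential operator.

In the pattern from $\alpha$ we have $X_1=A_0/t+r+O(t)$, with $r$ transcendental over $K$. The series $R_1[X_1]$ is regular and its value at $t=0$ lies in $K$. So $\Lambda$ is multiplication by some $\lambda\in K$. The residue gives $\lambda_1A_0=A_1+B_1$, and the coefficient of $r$ in the constant term gives $\lambda_1A_0=-(A_1+B_1)$. Thus $\lambda=0$ and $B=-A$. Since $X_3$ is regular, $c_2A_0=\pm A_2$.

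If $\alpha\notin\C(z)$, then $A$ and $B=-A$ are conjugate, so $A^2$ is rational but is not a square in $\C(z)$. However, $A^2(z+2)/A^2(z)$ is a square. So the finite set of zeros and poles of odd order of $A^2$ is invariant under $z\mapsto z+2$, and is therefore empty. This contradiction shows that $\alpha$, $\beta$ and $A$ are rational.

After replacing $w$ by $A(z-1)w+(\alpha+\beta)/2$, we have $A=1$ and singular values $\pm\ell$, for some rational $\ell$. In the pattern from $\pm\ell$,
$$
X_1=\pm t^{-1}+O(1),\qquad X_2=b_1\mp(2\ell_1+c_1\ell_0)+O(t).
$$
Regularity of $X_3$ forces $c^2=1$ and $X_2(0)=\pm c\ell_2$. Hence $b=0$ and $c\ell_2+2\ell_1+c\ell_0=0$. Letting $z\to\infty$ gives $c=-1$, and then $\ell$ has degree at most one. This is \eqref{M}.

\medskip\noindent\textbf{One singular value.}
The singular value is rational, and we move it to $0$. We write $s$ for its multiplicity, and now $o_m=\ord X_m$. Full edges have weight one, and all other edges have weight at most zero.

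We move one unit of weight from each full edge to an adjacent edge, as follows. The two terms of a full edge are jointly free. So if $X_m$ is one of them, its other neighbour has order at most $\ord R_m[X_m]$. We estimate this by Lemma~\ref{gauss}(b).
\begin{itemize}
\item Suppose that a homogeneous component of $R$ of degree at least zero involves a derivative. Then the other neighbour of the pole is also a pole. We move the unit to the edge joining these two poles. That edge has weight at most $-2$ and receives at most two units.
\item Otherwise a component of negative degree involves a derivative. Then the other edge at the zero has weight at most $-1$, and we move the unit there. That edge contains only one zero, so it receives only one unit.
\end{itemize}
The new weights satisfy $\tilde\gamma_m\le0$, and those of the first and last edges are still $1-s$. Two consecutive edges cannot both pass a unit forwards. Hence
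$$
\sum(\gamma_m-\tilde\gamma_m)x^{m+1}\le(1-x)(1+x^2+x^4+\cdots)=\frac1{1+x}.
$$
The weights are integers, so \eqref{edges} and \eqref{adm} give $\sum\tilde\gamma_m\ge-2$ if $l<\infty$, and $\sum\tilde\gamma_m\ge-1$ if $l=\infty$. Thus $s\le2$. Below we put $\xi=X_0'(0)$.

\medskip\noindent\emph{The case $s=2$.}
Every edge except the first and last must have $\tilde\gamma_m=0$. If $o_2\le0$, then $\tilde\gamma_1\le-1$ and $(1,2)$ is not the last edge. So $o_2\ge1$. If $o_2=1$, then $\tilde\gamma_1=-1$, and so $l=2$.

We have $R=P/w^2$, $\deg P\le3$ and $R_1[X_1]=O(t)$. Let $\pi=\beta t^{-2}+\cdots$ be the polar part of $X_1$, and for the moment take the coefficients of $P$ at time $1$. By Lemma~\ref{gauss}(a),
\begin{equation}\label{three}
\ord G[\pi]\ge-3\quad\text{for $G=P$ and for all partial derivatives $G$ of $P$,}
\end{equation}
and the part of $P$ of highest degree involves only $w$ and $w'$. A non-zero form of degree $i$ in $w,w'$, evaluated at $\pi$, has a pole of order at least $2i$, with leading coefficient in $K\beta^i$. A linear form in any of the derivatives has leading coefficient in $K\beta$.

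Suppose first that $\beta\notin K$. Then forms of different degrees cannot cancel at leading order. Applying \eqref{three} to the first partial derivatives shows that $P$ has no cubic part. Applying it to $P$ then shows that there is no quadratic part. So
$$
R=\frac{aw'+bw+h}{w^2},\qquad a\ne0,
$$
and
$$
\beta=\frac{a_0\xi+h_0}{\xi^2},\qquad X_2=\xi_+t+O(t^2),\qquad \xi_+=-c_1\xi-\frac{2a_1}{\beta}.
$$
If $h=0$, then $R=-(a/w)'+\mu a/w$ with $\mu=(a'+b)/a$, and $\pi=\beta(t^{-2}+\mu_0t^{-1})$.

If $\xi_+=0$, then $h=0$, $o_2\ge2$ and $o_3=-o_2-1$. As $X_1$ is not free, the edge $(1,2)$ is not full, and so $\tilde\gamma_2=-1$. This is impossible. Hence $\xi_+\ne0$ and $l=2$. The regularity of $X_3$ gives
$$
(a_2\xi_++h_2)/\xi_+^2=c_2\beta
$$
identically in $\xi$. If $h=0$, this identity is
\begin{equation}\label{ac}
a_2+2c_2a_1+c_1c_2a_0=0,
\end{equation}
which implies that $c(\infty)=-1$. If $h\ne0$, letting $\xi\to0$ gives $h_2=c_1^2c_2h_0$, so $c(\infty)^3=1$. Then $c_1a_0+2a_1\ne0$, and letting $\xi\to\infty$ gives \eqref{ac} again, a contradiction.

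So $h=0$. Given \eqref{ac}, the series $X_3$ is regular exactly when $\mu_2-\mu_0=c_2'/c_2$. Summing residues, we see that the orders of $c$ add up to zero on each coset of $2\Z$. Hence $c(z)=-f(z+1)/f(z-1)$ for a rational function $f$. Replacing $w$ by $fw$ makes $c=-1$. Now $a$ has degree at most one by \eqref{ac}, and $\mu$ is constant. This is \eqref{M0}.

Suppose next that $\beta\in K$, so that $P|_{w=0}=\beta w'^2$. We scale $w$ to make $\beta=-1$. Applying \eqref{three} to $\partial P/\partial w'$ shows that the cubic part of $P$ is $\lambda w^3$. So $R=-(w'/w)^2+(\Lambda w+h)/w+\lambda w$, where $\Lambda$ is a linear differential operator. Since $R_1[X_1]$ is regular, $\Lambda$ has order at most two. With $y=w'/w$,
$$
R=ay'+(a-1)y^2+Ay+B+h/w+\lambda w.
$$
Write $X_1=-t^{-2}+\eta t^{-1}+r+O(t)$. Then
$$
X_1'/X_1=-2t^{-1}-\eta-(2r+\eta^2)t+O(t^2).
$$
In $R_1[X_1]$, the coefficient of $t^{-2}$ gives $\lambda=6a-4$, and the coefficient of $r$ in the constant term gives $\lambda=8-6a$. So $a=1$, $\lambda=2$ and $\eta=A_0+h_0/\xi$. The residue gives $\eta=A_1$, so $h=0$ and $A$ is a constant $\nu$. The constant term now gives $B=2\nu^2$.

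Since $\pi\in K((t))$, Lemma~\ref{codim} shows that $o_2=1$, and so $l=2$. The polar part of $X_3$ is that of $(1-c_2)\pi$. Hence $c=1$, and we obtain \eqref{T}.

\medskip\noindent\emph{The case $s=1$.}
Now $R=P/w$ with $\deg P\le2$. Only edges joining two poles receive units, and $\sum\tilde\gamma_m\ge-2$.

We claim that $o_2\ge-1$. Otherwise we must have $o_2=-2$, and the edge $(2,3)$ must be full. Then $X_2$ is a free double pole and $\ord R_2[X_2]=-1$. By Lemma~\ref{gauss}(b), $R$ has no component of degree one, and it follows that $R=(aw'+bw+h)/w$. But then $o_2\ge-1$, which proves the claim.

Write $X_1=\rho/t+r+O(t)$. If $\rho\notin K$, then $X_1$ is free, and the component of $R$ of degree one is $\lambda w$ by Lemma~\ref{gauss}(b). If $\rho\in K$, then $R-\rho w'/w$ is a differential polynomial of degree at most one. In both cases, $\ord R_1[X_1]\ge-1$ forces $R=(aw'+h)/w+\lambda w+b$, with $a\ne0$. We scale $w$ to make $a=1$. Then $\rho=1+h_0/\xi$ and
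$$
X_2=\rho_+/t+r_++O(t),\qquad \rho_+=\lambda_1\rho-1,\qquad r_+\in(\lambda_1+1/\rho)r+K(\rho).
$$

Suppose that $\rho_+=0$. Then $h=0$, $\rho=\lambda=1$, $o_2=0$ and $o_3=-1$. So $\tilde\gamma_1=\tilde\gamma_2=-1$, and $X_4$ must vanish at $t=0$. In particular $X_3=1/t+r_3+O(t)$, and $X_4(0)=2r_3+b_3-c_3r_+$. Let $L$ be the field generated over $K$ by the coefficients of $X_1$. Then $r_3\in X_2'(0)/r_++L$ and $X_2'(0)\in-c_1\xi+L$. As $\xi$ is transcendental over $L$, we get $X_4(0)\ne0$, a contradiction.

Hence $o_2=-1$. If $o_3\le0$, then $\tilde\gamma_1=-2$ and $\tilde\gamma_2\le-1$, which is impossible. So $X_3=O(t)$. Its residue and the coefficient of $r$ in its constant term give
$$
\lambda_2\rho_+-1=c_2\rho,\qquad(\lambda_1+1/\rho)(\lambda_2+1/\rho_+)=c_2.
$$
These imply that $(\lambda_2+1)\rho_+=-1$ and $(c_2+\lambda_1)\rho=-1$. Thus $\rho\in K$, so $h=0$ and $\rho=1$. The first relation now says that $\lambda=0$ or $1/\lambda_2-1/\lambda_1=-1$. Therefore $\lambda=-\ell'/\ell$ and $c_2=-\ell_0/\ell_1$, where $\ell$ has degree at most one.

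Replacing $w$ by $\ell w$ gives \eqref{V} with a rational function $b$ in place of $\nu$. For this equation
$$
X_1=\frac1{\ell_1t}+r+O(t),\quad
X_2=-\frac1{\ell_1t}+\frac{\ell_0r+b_1+\ell'/\ell_1}{\ell_2}+O(t),\quad
X_3=\frac{b_2-b_1}{\ell_3}+O(t).
$$
So $b$ is constant, and (iv) is proved.

\medskip\noindent\textbf{The degrees.}
For \eqref{V}, the last expansions show that $X_3$ is a zero, which is simple by Lemma~\ref{codim}. The poles in $\ell_4X_4=\ell_1X_2+X_3'/X_3+O(1)$ then cancel. Hence $V_\alpha=1-x-x^2+x^3$ and $\Pi_\alpha=x+x^2$.

For the other three equations, the expansions above show that $l=2$ and $V_\alpha=(1-x)^2$. Here $X_2$ is critical of order one by Lemma~\ref{codim} for \eqref{M} and \eqref{T}, and because $\xi_+=-\xi\ell_2/\ell_0$ for \eqref{M0}. In these three cases $\Pi_\alpha=2x/q$.

By \eqref{gf}, $\sum(d_n-1)x^n$ equals $x^2/(1-x)^3$ for \eqref{V}, and $2x^2/(1-x)^3$ otherwise. This gives the formulas for $n\ge1$. The reflection $z\mapsto-z$ preserves each of the four families and exchanges $d_n$ with $d_{1-n}$, so they hold for all $n$. \qed

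\section{The proof of Theorem \ref{direct}}

From now on $R$ is any rational function, and subscripts no longer denote shifts. The letter $C$ denotes constants that depend only on the equation and may change from line to line. Write $R=P/Q$ with polynomials $P$ and $Q$, choosing $Q$ to be divisible by the numerator and denominator of $c$.

Let $\mathcal A=\C[z,u,u',\dots,v,v',\dots]$, and identify $Q$ with $Q(z,u,\dots,u^{(k)})\in\mathcal A$. For $F\in\mathcal A$, let $F[w]$ be the result of substituting $u=w(z)$ and $v=w(z+1)$. Let $\|F\|$ be the sum of the moduli of the coefficients of $F$. Let $\sigma$ be the differential automorphism of the fraction field of $\mathcal A$ given by $\sigma z=z+1$, $\sigma u=v$ and $\sigma v=W_2$. Then $\sigma W_n=W_{n+1}$, and $W_n$ involves derivatives of order at most $k|n|$.

\begin{lemma}\label{size}
We can write $W_n=F_n/G_n$, with $F_n,G_n\in\mathcal A$ coprime and $(F_0,G_0)=(u,1)$, in such a way that
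\begin{equation}\label{trans}
(F_{n+1},G_{n+1})=T_n\cdot(\sigma F_n,\sigma G_n),
\end{equation}
where $T_n$ is a product of integer powers of fixed irreducible factors of $\sigma Q$. The moduli of the exponents, the total degrees of $F_n$ and $G_n$, and $\log\|F_n\|$ and $\log\|G_n\|$ are all at most $(|n|+2)^Cd(|n|+1)$. Every meromorphic solution satisfies $G_n[w]\not\equiv0$ and $w(z+n)=F_n[w]/G_n[w]$.
\end{lemma}

\begin{proof}
The map $\sigma$ takes $\mathcal A[1/Q]$ onto $\mathcal A[1/\sigma Q]$, so it preserves coprimality in these rings. This gives \eqref{trans}. The last assertion follows by induction, since $Q[w]\not\equiv0$ and $(\sigma F)[w](z)=F[w](z+1)$.

Let $n\ge0$ and $m=kn+1$, and let $D_n$ be the larger total degree of $F_n$ and $G_n$. The polynomial $(\sigma Q)^{j+1}\sigma v^{(j)}$ has degree at most $C(j+1)$ and norm at most $e^{C(j+1)^2}$. Hence $(\sigma Q)^{md_n}\sigma F_n$ is a polynomial of degree at most $D_n+Cmd_n$ and norm at most $\|F_n\|e^{Cm^2D_n}$. We obtain $F_{n+1}$ from it by removing factors of $\sigma Q$. The same holds for $G_{n+1}$. So $D_{n+1}\le D_n+Cmd_n$, and the exponents are $O(D_n+md_n)$.

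The Mahler measure $\mathcal M$ is multiplicative, and a polynomial $F$ in $\kappa$ variables satisfies $\mathcal M(F)\le\|F\|\le2^{\kappa\deg F}\mathcal M(F)$ \cite{mahler}. Therefore
$$
\log\|F_{n+1}\|\le\log\|F_n\|+Cm^2(D_n+md_n),
$$
and similarly for $G_{n+1}$. Summing over $n$ gives the bounds. For negative $n$ we use $\sigma^{-1}$.
\end{proof}

Put $z=x+iy$ and $\omega=e^{1+|y|}$.

\begin{lemma}\label{phi}
There is a meromorphic function $\phi$ of finite order and period $2$ such that
$$
|\phi|\le1/\omega\quad(|x|\le\tfrac1{20}),\qquad
|\phi|\ge\omega\quad(|x-1|\le\tfrac1{20}),\qquad
|\phi|\le1/e\quad(|z|\le\tfrac34).
$$
\end{lemma}

\begin{proof}
Let
$$
\phi_0(z)=\prod_{j\in\Z}\Big(-\tan^2\frac{\pi(z-ij)}2\Big)^{1+|j|},\qquad
E(z)=e^{\lambda/4}\sum_{j\in\Z}\frac1{\sinh^2\lambda(z-1-2j)}.
$$
The factors with $|j|>2r$ have a bounded product on $|z|\le r$, so $T(r,\phi_0)=O(r^3)$. The function $\phi_0$ is holomorphic for $|x|<1$, and $\phi_0(z+1)=1/\phi_0(z)$. We have
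$$
|\tan(\pi z/2)|^2=\frac{\cosh\pi y-\cos\pi x}{\cosh\pi y+\cos\pi x}.
$$
For $|x|\le1/20$ this is at most $1$, and it is less than $1/2$ if also $|y|\le1/2$. Hence $|\phi_0|^3\le8^{-1/2-|y|}\le1/\omega$ for $|x|\le1/20$.

The function $E$ is elliptic with period $2$. As $\lambda\to+\infty$, it tends uniformly to $0$ for $|x|\le3/4$, and to $\infty$ for $|x-1|\le1/20$. We take $\phi=\phi_0^3E$ with $\lambda$ large.
\end{proof}

The equation $h(z+1)+c(z)h(z-1)=0$ has a solution that is a product of an exponential and integer powers of functions $\Gamma((z+1-a)/2)$. After multiplying it by a trigonometric polynomial of period $2$, we may assume that $h$ is holomorphic for $|x|\le2$. It has finitely many zeros in this strip, and $\log|h|=O(|y|)$ there as $|y|\to\infty$, by Stirling's formula.

Now fix $N\ge2$ and $f=f_1/f_2\in\mathcal R_N$.

\medskip\noindent\textbf{Choice of a vertical line.}
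Regard $Q$ as a polynomial in $w,\dots,w^{(k)}$. Fix a closed disc in $|z|<1$ on which one of its coefficients of highest degree has no zeros. As $f_2$ is monic, this disc contains a point $z_*$ with $|f_2(z_*)|\ge e^{-CN}$.

Let $\tilde f=f+p$, where $p$ is a polynomial of degree at most $k+2$ with $|p|<e^{-N}/2$ in the unit disc. By Cauchy's inequality in the variables $p(z_*),\dots,p^{(k)}(z_*)$, we can choose $p$ so that $|Q[\tilde f]|>e^{-CN}$ at $z_*$. This is an open condition. The $k$-jet of $p$ at a point $z$ and the values $p(z\pm1)$ vary independently, so we can also ensure that $\tilde f$ is not a solution of \eqref{main}.

Write $Q[\tilde f]=H/f_2^{C}$, where $H$ is a polynomial of degree at most $CN$. Choose $|x_0|\le1/40$ and $\delta=1/(CN)\le1/120$ so that the strip $|x-x_0|\le3\delta$ contains no pole of $c$ and no zero of $H(z)$, $f_2(z)$, $f_2(z\pm1)$ or $h(z+1)$. For $|x-x_0|\le2\delta$, factorizing the polynomials gives
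$$
|f_2(z)|,\ |f_2(z\pm1)|\ge\delta^N,\qquad |H(z)|\ge|H(z_*)|\,(1+|z-z_*|/\delta)^{-CN}.
$$
So with $L=CN^2$, the functions
\begin{equation}\label{bounded}
\tilde f,\ \dots,\ \tilde f^{(k)},\quad\tilde f(z\pm1),\quad c,\quad1/Q[\tilde f],\quad1/h(z+1)
\end{equation}
are bounded in modulus by $\omega^L$ for $|x-x_0|\le2\delta$.

\medskip\noindent\textbf{Construction of the solution.}
Let $M$ be an integer equal to a sufficiently large constant multiple of $L$, and put $\Phi=h\phi^{2M}$. Then $\Phi(z+1)+c(z)\Phi(z-1)=0$. Let $\mathcal B$ be the closed unit ball of the space of holomorphic functions $\eta$ on $|x-x_0|<2\delta$, with norm $\|\eta\|=\sup\omega^M|\eta|$. For $\eta\in\mathcal B$ put
$$
g_\eta(z)=\frac{R[\tilde f+\eta](z)-\tilde f(z+1)-c(z)\tilde f(z-1)}{\Phi(z+1)}.
$$
For $|x-x_0|\le\delta$ and $j\le k$, Cauchy's estimates give $|\eta^{(j)}|\le\omega^{-M/2}\|\eta\|$. On this strip, \eqref{bounded} and Lemma~\ref{phi} therefore give
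\begin{equation}\label{gbound}
|Q[\tilde f+\eta]|\ge\tfrac12\omega^{-L},\qquad|g_\eta|\le\omega^{-M},\qquad|g_\eta-g_{\tilde\eta}|\le\omega^{-M}\|\eta-\tilde\eta\|.
\end{equation}
Define
$$
I_\eta(z)=\frac1{4i}\int_{x_0-i\infty}^{x_0+i\infty}g_\eta(\zeta)\tan\frac{\pi(z-\zeta)}2\,d\zeta,\qquad|x-x_0|<1.
$$
By moving the path to $\operatorname{Re}\zeta=x_0\pm\delta$, we continue $I_\eta$ to the strip $|x-x_0|<1+\delta$. The residue theorem gives
\begin{equation}\label{jump}
I_\eta(z+1)-I_\eta(z-1)=g_\eta(z),\qquad|x-x_0|<\delta.
\end{equation}
For $|x-x_0|\le1+\delta/2$, the kernel is $O(1/\delta)$ on one of the two paths. Hence $|I_\eta|\le1$ and $|I_\eta-I_{\tilde\eta}|\le\|\eta-\tilde\eta\|$ there. Moreover $|\Phi|\le\frac12\omega^{-M}$ for $|x-x_0|<2\delta$. Thus $\eta\mapsto\Phi I_\eta$ is a contraction of $\mathcal B$. Let $\eta$ be its fixed point, and put
$$
w=\tilde f+\Phi I_\eta.
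$$
This function is meromorphic for $|x-x_0|<1+\delta$. By \eqref{jump}, it satisfies \eqref{main} for $|x-x_0|<\delta$. Since $Q[w]\not\equiv0$, the equation continues $w$ to a meromorphic solution in $\C$.

For $|z|\le3/4$ we have $|\Phi|\le Ce^{-2M}$, so $|w-f|\le e^{-N}$. The difference $w-\tilde f$ decays exponentially along the line $x=x_0$. If $w$ were rational, it would therefore equal $\tilde f$, which is not a solution. So $w$ is non-rational.

\medskip\noindent\textbf{The growth of the solution.}
Write $\phi=\phi_1/\phi_2$ with entire functions of finite order, and let $B=f_2\phi_2^{2M}$. For $|x-x_0|\le1+\delta/2$, the functions $B$ and $Bw$ are holomorphic and bounded by $\exp((N+|y|)^C)$. The functions $B_j=B^{j+1}w^{(j)}$ satisfy $B_{j+1}=BB_j'-(j+1)B'B_j$. By Cauchy's estimates on nested strips, $B_j$ is bounded by $\exp((N+j+|y|)^C)$ for $|x-x_0|\le1+\delta/4$. Also, by Jensen's formula for $\phi_2$ and by factorizing $f_2$,
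\begin{equation}\label{logB}
\iint_{|z|\le r}\big|\log|B|\big|\,dx\,dy\le(r+N)^C.
\end{equation}

Let $S$ be the strip $-1-\delta/4<x-x_0<\delta/4$, and let $E_n(z)=(B(z)B(z+1))^{(k|n|+1)d_n}$. Then $E_nF_n[w]$ and $E_nG_n[w]$ are holomorphic on $S$. Define $U_n$ on $S+n$ by
$$
U_n(z+n)=\tfrac12\log\big(|E_nF_n[w]|^2+|E_nG_n[w]|^2\big)(z),\qquad z\in S.
$$
This function is subharmonic. By Lemma~\ref{size}, $\Delta U_n\ge2(w^\#)^2$ in the sense of distributions.

Fix $r\ge1$. Only indices $|n|\le r+4$ occur in the disc $|z|\le r+2$. Put $X=(r+N)^Cd(r)$, with $C$ large. By Lemma~\ref{size} and the bounds for $B_j$, we have $U_n\le X$ in this disc. On the overlap $|x-x_0-n|<\delta/4$ of two consecutive strips, \eqref{trans} gives
$$
U_{n+1}(z)-U_n(z)=\log|T_n[w](z-n-1)|+\log|E_{n+1}(z-n-1)|-\log|E_n(z-n)|.
$$
The first term involves only the factors of $Q[w](z-n)$. Each factor is at most $\omega^{CL}$ in modulus by \eqref{bounded}, and hence at least $\omega^{-CL}$ by \eqref{gbound}. Together with \eqref{logB}, this shows that $|U_{n+1}-U_n|$ has integral at most $X$ over the part of the overlap in the disc.

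Choose a smooth partition of unity $\chi_n(x)$ subordinate to the strips $S+n$, with $|\chi_n'|+|\chi_n''|\le C\delta^{-2}$. Put $U=\sum\chi_nU_n$. Let $\psi$ be the convolution of $\log^+((r+1)/|z+\frac12|)$ with a fixed non-negative mollifier supported in $|z|<1/4$. Then $\psi$ is supported in $|z|<r+2$, it satisfies $\psi\ge1/(4r+4)$ for $|z|\le r$, and $\psi+|\nabla\psi|\le C\log(r+2)$. Integrating by parts, and using $\chi_n+\chi_{n+1}=1$ on each overlap, we get
\begin{align*}
2\iint\psi\,(w^\#)^2&\le\sum_n\iint U_n\,\Delta(\psi\chi_n)\\
&=\iint U\Delta\psi+\sum_n\iint_{|x-x_0-n|<\delta/4}(U_n-U_{n+1})(2\psi_x\chi_n'+\psi\chi_n'').
\end{align*}
The positive part of $\Delta\psi$ has mass at most $2\pi$. Its negative part is bounded and is supported in $|z+\frac12|\le\frac14$, where $U=U_0\ge\log|E_0|$. So the first integral is at most $CX$, by \eqref{logB}. The sum is at most $(r+N)^CX$. Hence $A(r,w)\le(r+N)^Cd(r)$, as required. \qed

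\section{The proof of Theorem \ref{inverse}}

All polydiscs below have equal radii in the different coordinates.

\begin{lemma}\label{poly}
Let $H\not\equiv0$ be a polynomial of degree at most $D\ge1$. Every polydisc of radius $\rho$ contains a polydisc of radius $\rho/(40D)$, with centre $\theta_0$, on which $|H-H(\theta_0)|<|H(\theta_0)|/5$.
\end{lemma}

\begin{proof}
Let $\theta_0$ be a point at which $|H|$ attains its maximum on the concentric closed polydisc of radius $\rho/2$. When this polydisc is dilated by the factor $1+1/D$, the maximum increases by a factor of at most $(1+1/D)^D<e$. Now apply the Schwarz lemma in the polydisc of radius $\rho/(2D)$ about $\theta_0$.
\end{proof}

Fix $n$ with $|n|\ge2$, and let $m=k|n|$. Call a positive quantity \emph{moderate} if it lies between $\exp(-|n|^C)$ and $\exp(|n|^C)$, with $C$ independent of $n$. The total degrees of $F_n$ and $G_n$ are at most moderate by Lemma~\ref{size}. Put
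$$
Jw(z)=\big(z,w(z),\dots,w^{(m)}(z),w(z+1),\dots,w^{(m)}(z+1)\big).
$$
Apply Lemma~\ref{poly} to $F_n$ and then to $G_n$, starting with the polydisc of radius $1/8$ about $(-1/2,0,\dots,0)$. We obtain a polydisc $\Omega$ of moderate radius on which $G_n\ne0$ and $F_n/G_n$ takes its values in a half-plane $\mathcal H$, bounded by a line through the origin. Let $J_0=(z_0,\dots)$ be its centre.

Consider the rational functions
$$
f_\theta(z)=\frac a{z-\zeta}+\frac b{z-1-\zeta}+p(z),\qquad\theta=(\zeta,a,b,p),\quad\deg p\le2m+1.
$$
Hermite interpolation at $z$ and $z+1$ identifies $p$ with $Jp(z)$. For bounded $z$, this map and its inverse have at most moderate norm. Choose $p_0$ with $Jp_0(z_0)=J_0$. We can then choose a small moderate $\rho$, and a polydisc $\Theta$ of moderate radius about $(z_0,0,0,p_0)$, such that for $\theta\in\Theta$ we have
\begin{equation}\label{circle}
|\zeta-z_0|<\rho/2,\qquad Jf_\theta(z)\in\Omega\quad\text{for }|z-z_0|=\rho.
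\end{equation}
We next remove two hypersurfaces from $\Theta$.

First, the map $(z,\theta)\mapsto(Jf_\theta(z),\zeta,a,b)$ is an isomorphism where $z-\zeta\notin\{0,\pm1\}$. So $F_n[f_\theta]$ and $G_n[f_\theta]$ are coprime polynomials in $(z,\theta)$, once all powers of $z-\zeta$ and $z-\zeta\pm1$ have been cleared. Eliminating $z$ by a resultant, we find a polynomial $H_1(\theta)\not\equiv0$ of at most moderate degree. If $H_1(\theta)\ne0$, the two functions have no common zero with $z-\zeta\notin\{0,\pm1\}$.

Second, let $F$ be one of $F_n,G_n$ that has degree $d_n$ in $u,v$ and their derivatives. Substitute $u=g_1/t$ and $v=g_2/t$, where $t=z-\zeta$. We have $u^{(j)}=t^{-1}(g_1^{(j)}+\text{terms with lower derivatives})$, and similarly for $v$. So the lexicographically leading monomial of degree $d_n$ has its coefficient multiplied by $t^{-d_n}$. Treating $z$ and $t$ as independent variables, we see that $F$ becomes $t^{-e}(\tilde F+O(t))$, where $e\ge d_n$ and $\tilde F$ is a non-zero polynomial in $z$ and the $m$-jets of $g_1,g_2$.

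For $g_1=tf_\theta(z)$ and $g_2=tf_\theta(z+1)$, the point $\zeta$ and these jets at $\zeta$ are independent functions of $\theta$. Hence the value of $\tilde F$ at $z=\zeta$ is a polynomial $H_2(\theta)\not\equiv0$ of at most moderate degree. If $H_2(\theta)\ne0$, then $F[f_\theta]$ has a pole of order at least $d_n$ at $\zeta$.

By Lemma~\ref{poly}, $\Theta$ contains a polydisc $\Theta'$ of moderate radius on which $H_1H_2\ne0$. Let $\theta$ be its centre. Take $N=|n|^C$ with $C$ a large integer, so that $f_\theta\in\mathcal R_N$, and let $w$ be a solution satisfying \eqref{many} with $f=f_\theta$.

For each $z$ with $|z-z_0|\le\rho$, add to $p$ the polynomial that interpolates the $m$-jets of $w-f_\theta$ at $z$ and $z+1$. By Cauchy's estimates, the new parameter $\theta'$ lies in $\Theta'$ if $C$ is large enough. The difference $w-f_{\theta'}$ vanishes to order $m+1$ at $z$ and at $z+1$. Thus the properties obtained above pass to $w$:
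\begin{itemize}
\item $Jw(z)\in\Omega$ for $|z-z_0|=\rho$;
\item $F_n[w]$ and $G_n[w]$ are holomorphic and have no common zero for $|z-z_0|\le\rho$, $z\ne\zeta$;
\item one of them has a pole of order at least $d_n$ at $\zeta$.
\end{itemize}

Let $\alpha\in\C\setminus\mathcal H$. The polynomial $F_n-\alpha G_n$ has no zeros in the convex set $\Omega$, so $F_n[w]-\alpha G_n[w]$ has winding number zero on the circle $|z-z_0|=\rho$. For all but at most one $\alpha$, it has a pole of order at least $d_n$ at $\zeta$. It therefore has at least $d_n$ zeros in the punctured disc, and $G_n[w]\ne0$ at these zeros.

By Lemma~\ref{size}, $w$ takes the value $\alpha$ at least $d_n$ times in $|z|\le|n|+1$. These values $\alpha$ cover half of the Riemann sphere. Hence
$$
d_n\le2A(|n|+1,w)\le2(|n|+1+N)^C\Psi(|n|+1),
$$
and the theorem follows because $N$ is a fixed power of $|n|$. \qed

\end{document}
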